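\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\grst}{grst}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[The resolvent on geometrically finite graphs]{A factorization of the resolvent on geometrically finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arends, Peterson and Weich proved that the resolvent of the adjacency operator on an asymptotically $(q+1)$-regular geometrically finite graph of groups continues meromorphically between weighted $\ell^2$-spaces. We give a short proof by writing the resolvent as a product of two geometric series and the inverse of a finite matrix. Funnels, orbifold funnels and cusps are handled by one computation, which gives a larger, optimal, domain of continuation. The same formula recovers their description of the resonant states and bounds the total multiplicity of the resonances by twice the size of the compact core.
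\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a geometrically finite hyperbolic surface, the resolvent of the Laplacian can be continued meromorphically across the continuous spectrum, and the poles of the continuation are called \textit{resonances}. The continuation is due to Mazzeo-Melrose \cite{MM87} and Guillop\'e-Zworski \cite{GZ95}; see Borthwick \cite{Bor16} for a textbook account. One glues model resolvents on the funnels and cusps into a parametrix and removes the error with the analytic Fredholm theorem. Arends, Peterson and Weich \cite{APW26} recently carried this method over to \textit{geometrically finite graphs of groups}, which consist of a finite \textit{compact core} $\cL$ with finitely many orbifold funnels and cusps attached.

The purpose of this note is to show that on graphs a single algebraic identity can replace the whole construction. Throughout, $q\geq 1$ is an integer and $\cG$ is a geometrically finite graph of groups whose vertices outside $\cL$ have degree $q+1$ (see Section \ref{sec_setting}). We write $\cV$ for its vertex set and $A$ for its adjacency operator, fix $o\in\cL$, and put $z(\mu)\coloneqq\frac12(\mu+\mu^{-1})$. The main result is the following.

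\begin{theorem}\label{thm_continuation}
The resolvent
\[
R_{\cG}(\mu)\coloneqq\Big(\frac{A}{2\sqrt q}-z(\mu)\Big)^{-1}\colon\ell^2(\cV)\to\ell^2(\cV)
\]
exists and is holomorphic where $|z(\mu)|>\frac{\|A\|}{2\sqrt q}$. For every real $N\geq0$ it continues from large $|\mu|$ to a finitely meromorphic family of bounded operators
\[
R_{\cG}(\mu)\colon q^{-Nd(o,\cdot)}\ell^2(\cV)\to q^{Nd(o,\cdot)}\ell^2(\cV),\qquad|\mu|>q^{-N}.
\]
\end{theorem}

\noindent Here \textit{finitely meromorphic} means meromorphic in operator norm, with Laurent coefficients of negative order having finite rank. Theorem 1.1 of \cite{APW26} is this statement on the region $|\mu|>q^{\frac12-N}$. The radius $q^{-N}$ cannot be lowered when $\cG$ is infinite (Remark \ref{rmk_sharp}).

The poles of $R_\cG$ in $\mathbb C^\times$ are the resonances of $\cG$. The images of the Laurent coefficients of negative order at $\mu_0$ span the space $\grst(\cG,\mu_0)$ of \textit{generalized resonant states}, whose dimension is the multiplicity $\mult(\mu_0)$. Our proof of Theorem \ref{thm_continuation} gives a closed formula for $R_\cG$, from which the other two principal results of \cite{APW26} also follow quickly. The first is \cite[Theorem 1.2]{APW26}; its terminology is recalled in Definition \ref{defn_outgoing}.

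\begin{theorem}\label{thm_states}
Let $\mu_0\in\mathbb C^\times$.
\begin{enumerate}
\item For $\mu_0\neq\pm1$, the space $\grst(\cG,\mu_0)$ consists exactly of the purely outgoing functions of parameter $\mu_0$ that are annihilated by some power of $\frac{A}{2\sqrt q}-z(\mu_0)$.
\item For $\mu_0=\pm1$, it consists exactly of the purely outgoing functions of parameter $\mu_0$ and of constant type that are annihilated by $\frac{A}{2\sqrt q}-z(\mu_0)$.
\end{enumerate}
\end{theorem}

The second we obtain in a stronger form.

\begin{theorem}\label{thm_count}
Counted with multiplicity, $\cG$ has at most $2|\cL|$ resonances.
\end{theorem}

\noindent This implies both parts of \cite[Theorem 1.3]{APW26}. There $2|\cL|$ bounds the number of distinct resonances, and each multiplicity is bounded by $3(|\cL|+2n_c+(q+1)n_f)^2$ for a graph with $n_c$ cusps and $n_f$ funnels.

The idea is as follows. Let $S$ be the operator that moves a function one step away from the core, normalized to be isometric on the funnels and cusps. With $t=\mu^{-1}$ one has
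\begin{equation}\label{eqn_resolvent}
R_\cG(\mu)=-2t\,(I-tS)^{-1}M(t)^{-1}(I-tS^*)^{-1},
\end{equation}
where $M(t)$ is a quadratic matrix polynomial on the core and the identity elsewhere. Passing to the weighted spaces replaces $t$ by $q^{-N}t$ in the two outer factors, whose geometric series then converge for $|t|<q^N$. In particular we need none of the model Green's functions, kernel estimates, cutoffs or Fredholm theory of \cite[Sections 4 and 5]{APW26}.

The ingredients of \eqref{eqn_resolvent} have a history. On a rooted tree, the shift towards the root and its geometric series were used by Pytlik-Szwarc \cite{PS86} to construct uniformly bounded representations. Julg \cite[Section 2]{Jul13} records the resulting factorization $T_tT_t^*$ of the operator $I-tA+t^2(\deg-1)$ on a tree. This is the closest antecedent we know of Proposition \ref{prop_factorization}. That the adjacency operator of a rooted regular tree is a multiple of the real part of an isometry underlies the work of Allard-Froese \cite{AF00} and Georgescu-Gol\'enia \cite{GG05}. Building on \cite{AF00}, Bourget-Sambou-Taarabt \cite{BST17} continued weighted resolvents on such trees near the edges of the spectrum. Scattering on graphs with funnels was studied by Colin de Verdi\`ere-Truc \cite{CT13}.

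The core block of $M(t)$ is a scalar multiple of the resonance matrix of \cite[Section 7.1]{APW26}. For finite graphs with rays attached, such matrices appear in Childs-Gosset \cite{CG12} and, as Schur complements, in Golinskii \cite{Gol15}. When there are only cusps, Hong-Kwon \cite{HK26} identify the resonance matrix as a Schur complement, and its inverse as the core block of the resolvent. A proof of Theorem \ref{thm_continuation} along those lines would still have to construct the resolvent of each kind of end and estimate it on weighted spaces. Our contribution is the observation that the tree factorization persists in the presence of an arbitrary core, stabilizers and cusps, and that it makes this step unnecessary.

The article is organized as follows. Section \ref{sec_setting} fixes the definitions. Section \ref{sec_resolvent} contains the complete proof of Theorem \ref{thm_continuation}. We deduce Theorem \ref{thm_states} in Section \ref{sec_states}. In Section \ref{sec_mult} we prove Theorem \ref{thm_count}, determine the multiplicities exactly, and compute some examples. No result of \cite{APW26} is used in the proofs.

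\section{Geometrically finite graphs of groups: the setting}\label{sec_setting}

The definitions below are those of \cite[Section 2]{APW26}. For background we refer to Serre \cite{Ser80}.

\subsection{Graphs of groups and their adjacency operator}

A \textit{graph of groups} will mean a connected, locally finite graph, possibly with loops and multiple edges, with a finite group $G_v$ for each vertex, a finite group $G_e$ for each edge, and embeddings of $G_e$ into the groups at the two endpoints of $e$. Every edge has two orientations, and an oriented edge $e$ runs from $e^-$ to $e^+$. The \textit{degree} and the \textit{adjacency operator} are
\[
\deg(v)=\sum_{e^+=v}\frac{|G_v|}{|G_e|},\qquad Af(v)=\sum_{e^+=v}\frac{|G_v|}{|G_e|}f(e^-).
\]
We write $C(\cV)$ for the space of all functions $\cV\to\mathbb C$, and $C_c(\cV)$ for the span of the indicator functions $\delta_x$ of the vertices. The space $\ell^2(\cV)$ is formed with mass $|G_v|^{-1}$ at $v$. For a positive function $\rho$, the space $\rho\,\ell^2(\cV)$ carries the norm $\|f/\rho\|$. The operator $A$ is symmetric on $C_c(\cV)$, since $\langle Af,g\rangle=\sum_e|G_e|^{-1}f(e^-)\overline{g(e^+)}$, the sum being over oriented edges.

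\subsection{Funnels and cusps}

Suppose that $\cG$ is obtained from a finite graph, with vertex set $\cL\neq\emptyset$, by attaching finitely many rooted trees, each by a single edge from its root to $\cL$. We call these trees the \textit{ends}, and $h(x)\coloneqq d(x,\cL)$ the \textit{height} of $x$. A vertex $x\notin\cL$ has a unique edge $e_x$ leading to a vertex of smaller height, its \textit{parent} $p(x)$. We put
\[
\alpha(x)\coloneqq\frac{|G_x|}{|G_{e_x}|},\qquad\beta(x)\coloneqq\frac{|G_{p(x)}|}{|G_{e_x}|}.
\]

\begin{definition}
An end is an \textit{orbifold funnel} if $\alpha=1$ at all its vertices. It is a \textit{cusp} if it is a ray and $\beta=1$ at all its vertices other than the root. We call $\cG$ \textit{geometrically finite}, with \textit{compact core} $\cL$, if each end is of one of these two kinds. We call it \textit{asymptotically $(q+1)$-regular} if all but finitely many vertices have degree $q+1$.
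\end{definition}

Adding to $\cL$ all vertices up to a given height leaves finitely many orbifold funnels and cusps. We may therefore choose the core, as is done in \cite[Section 5]{APW26}, so that every $y\notin\cL$ has degree $q+1$. This means that
\[
\alpha(y)+\sum_{p(x)=y}\beta(x)=q+1 .
\]
On an orbifold funnel $\alpha=1$, so the sum equals $q$. On a cusp the sum equals $1$, so $\alpha=q$. In either case
\begin{equation}\label{eqn_ends}
\sum_{p(x)=y}\alpha(x)\beta(x)=q\qquad\text{for all }y\notin\cL .
\end{equation}
This is the only property of funnels and cusps that enters the proof of Theorem \ref{thm_continuation}.

\section{Continuation of the resolvent}\label{sec_resolvent}

From now on we write $P\coloneqq\frac{A}{2\sqrt q}$ and $t\coloneqq\mu^{-1}$, so that $z(t)=z(\mu)$.

\subsection{The shift on funnels and cusps}

Let $\Pi$ be multiplication by the indicator function of $\cL$, and let $B\coloneqq q^{-1/2}\,\Pi A\Pi$. Define two operators on $C(\cV)$ by
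\[
Sf(x)\coloneqq\begin{cases}q^{-1/2}\alpha(x)f(p(x))&x\notin\cL,\\0&x\in\cL,\end{cases}
\qquad
S^*f(y)\coloneqq q^{-1/2}\sum_{p(x)=y}\beta(x)f(x).
\]
Every edge either lies in the core or joins a vertex to its parent. Hence
\begin{equation}\label{eqn_split}
q^{-1/2}A=B+S+S^*,\qquad\Pi S=0=S^*\Pi .
\end{equation}

\begin{lemma}\label{lem_shift}
The operators $S$ and $S^*$ are bounded and mutually adjoint on $\ell^2(\cV)$. The product $S^*S$ is multiplication by a function $m$ that equals $1$ outside $\cL$. Moreover, $\|S^nf\|=\|Sf\|$ for all $f\in\ell^2(\cV)$ and $n\geq1$.
\end{lemma}

\begin{proof}
The two operators are adjoint on $C_c(\cV)$ because $\alpha(x)/|G_x|=\beta(x)/|G_{p(x)}|$. Their product $S^*S$ is multiplication by $m(y)=q^{-1}\sum_{p(x)=y}\alpha(x)\beta(x)$, which is $1$ outside $\cL$ by \eqref{eqn_ends}. Thus $\|Sf\|^2=\langle mf,f\rangle$. It follows that $S$ is bounded, and isometric on the functions vanishing on $\cL$. These include every function in the image of $S$.
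\end{proof}

In particular, $A$ is bounded and self-adjoint.

\subsection{The factorization}

Set
\begin{equation}\label{eqn_M}
M(t)\coloneqq I-tB+t^2(I-S^*S).
\end{equation}
By Lemma \ref{lem_shift}, we have $M(t)=M_\cL(t)\oplus I$ with respect to $C(\cV)=C(\cL)\oplus C(\cV\setminus\cL)$. Here $M_\cL(t)$ is an $|\cL|\times|\cL|$ matrix of polynomials of degree at most two, and $M_\cL(0)=I$.

\begin{proposition}\label{prop_factorization}
For every $t\in\mathbb C^\times$ we have, on $C(\cV)$,
\begin{equation}\label{eqn_factorization}
-2t\big(P-z(t)\big)=(I-tS^*)\,M(t)\,(I-tS).
\end{equation}
\end{proposition}

\begin{proof}
The operator $K\coloneqq M(t)-I$ satisfies $K=\Pi K\Pi$, so $KS=0=S^*K$ by \eqref{eqn_split}. The right-hand side of \eqref{eqn_factorization} is therefore
\[
(I-tS^*)(I-tS)+K=(1+t^2)I-t(B+S+S^*)=2t\,z(t)-2tP.\qedhere
\]
\end{proof}

\subsection{The resolvent on weighted \texorpdfstring{$\ell^2$}{l2}-spaces}

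\begin{proof}[Proof of Theorem \ref{thm_continuation}]
The first assertion follows from the Neumann series. For small $t\neq0$ the three factors in \eqref{eqn_factorization} are invertible on $\ell^2(\cV)$, and inverting them gives \eqref{eqn_resolvent}.

Since $d(o,\cdot)-h$ is bounded, replacing $d(o,\cdot)$ by $h$ changes the weighted norms into equivalent ones. Let $W$ be multiplication by $q^{-Nh}$. It is then enough to continue $WR_\cG(\mu)W$ to $0<|t|<q^N$ as a finitely meromorphic family on $\ell^2(\cV)$. Because $h(x)=h(p(x))+1$, we have $WS=q^{-N}SW$, and taking adjoints gives $S^*W=q^{-N}WS^*$. So for small $t$, formula \eqref{eqn_resolvent} becomes
\begin{equation}\label{eqn_weighted}
WR_\cG(\mu)W=-2t\,(I-q^{-N}tS)^{-1}\;WM(t)^{-1}W\;(I-q^{-N}tS^*)^{-1}.
\end{equation}

By Lemma \ref{lem_shift}, $\|(S^*)^n\|=\|S^n\|=\|S\|$ for all $n\geq1$. Hence the geometric series for the two outer factors converge in norm, and are holomorphic, on $|t|<q^N$. The polynomial $\det M_\cL$ equals $1$ at $t=0$, so $M(t)^{-1}=M_\cL(t)^{-1}\oplus I$ is rational in $t$ by Cramer's rule. Its Laurent coefficients of negative order have rank at most $|\cL|$. The right-hand side of \eqref{eqn_weighted} is thus meromorphic on $|t|<q^N$. Each of its Laurent coefficients of negative order is a finite sum of products containing one of these finite-rank operators, and so has finite rank.
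\end{proof}

For later use we note that
\[
U(t)\coloneqq\sum_{n\geq0}t^nS^n
\]
inverts $I-tS$ on $C(\cV)$ for every $t\in\mathbb C$, as only the terms with $n\leq h(x)$ contribute at $x$. Likewise $\sum_nt^n(S^*)^n$ inverts $I-tS^*$ on $C_c(\cV)$, as a power of $S^*$ annihilates any given $f\in C_c(\cV)$. For such $f$, the continued resolvent is given on all of $\mathbb C^\times$ by
\begin{equation}\label{eqn_pointwise}
R_\cG(\mu)f=-2t\,U(t)M(t)^{-1}\sum_{n\geq0}t^n(S^*)^nf .
\end{equation}
Indeed, at each vertex both sides are meromorphic in $t$, and they agree for small $t$.

\begin{remark}\label{rmk_sharp}
Suppose that there is a vertex $x\notin\cL$, and that $|t|\geq q^N$ and $\det M_\cL(t)\neq0$. By \eqref{eqn_factorization}, the function $f=(P-z(t))U(t)\delta_x$ is finitely supported, and $R_\cG(\mu)f=U(t)\delta_x$ by \eqref{eqn_pointwise}. But
\[
\|WU(t)\delta_x\|^2=\|W\delta_x\|^2\sum_{n\geq0}|q^{-N}t|^{2n}=\infty .
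\]
So the region in Theorem \ref{thm_continuation} is optimal.
\end{remark}

\section{Description of resonant states}\label{sec_states}

In this section and the next we fix $\mu_0\in\mathbb C^\times$ and write $t_0=\mu_0^{-1}$ and $z_0=z(\mu_0)$.

\subsection{Outgoing functions and outgoing families}

The \textit{branch} of a vertex $x\notin\cL$ consists of $x$ and its descendants. Put $a_x\coloneqq q^{-1/2}\alpha(x)$. This equals $\sqrt q$ on cusps and $1/\sqrt q$ on orbifold funnels.

\begin{definition}\label{defn_outgoing}
A function $u\in C(\cV)$ is \textit{purely outgoing of parameter $\mu_0$} if, for some $n\geq1$, every vertex $x$ of height $n$ admits a polynomial $g_x$ such that
\[
u(y)=g_x(k)\,(a_xt_0)^k,\qquad k=d(x,y),
\]
for all $y$ in the branch of $x$. It is \textit{of constant type} if all the $g_x$ are constant.
\end{definition}

This is \cite[Definition 6.1]{APW26}, with the finite exceptional set enlarged to a set of the form $\{h<n\}$.

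We will realize these functions as residues. A \textit{finite family} is a finite sum $v(t)=\sum_x\varphi_x(t)\delta_x$ whose coefficients are germs of meromorphic functions at $t_0$. An \textit{outgoing family} is a family $F(t)=U(t)v(t)$ with $v$ a finite family. Every finite family $w$ is outgoing, since $w=U(t)(I-tS)w$. We call an outgoing family $F$ \textit{resonant} if $(P-z(t))F(t)$ is holomorphic at $t_0$.

Laurent coefficients are taken vertex by vertex. Given a local coordinate $\zeta$ vanishing at $t_0$, we write $\Res F$ for the coefficient of $\zeta^{-1}$; by default $\zeta=t-t_0$. Changing $\zeta$ has the same effect on residues as multiplying $F$ by a nonvanishing holomorphic function. The sets of residues in the next two lemmas are therefore independent of $\zeta$.

\begin{lemma}\label{lem_outgoing}
The purely outgoing functions of parameter $\mu_0$ are exactly the residues of outgoing families. Those of constant type are exactly the functions $U(t_0)w$ with $w\in C_c(\cV)$.
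\end{lemma}

\begin{proof}
For $x\notin\cL$, the function $U(t)\delta_x$ is supported on the branch of $x$ and equals $(a_xt)^k$ at distance $k$ from $x$. The residue of $(t-t_0)^{-j-1}U(t)\delta_x$ thus takes the values $\binom kjt_0^{-j}(a_xt_0)^k$ on that branch. The $\binom kj$ with $j\geq0$ span the polynomials in $k$, and every $w\in C_c(\cV)$ is the residue of the finite family $w/(t-t_0)$. So every purely outgoing function is the residue of an outgoing family.

Conversely, by iterating $U(t)\delta_x=\delta_x+tU(t)S\delta_x$ we can write any outgoing family, for $n$ large, as a finite family supported on $\{h<n\}$ plus a sum $\sum_{h(x)=n}\varphi_x(t)U(t)\delta_x$. By the computation above, its residue is purely outgoing. The same two arguments, with $t$ fixed at $t_0$ and with $w=U(t_0)(I-t_0S)w$, give the second assertion.
\end{proof}

\begin{lemma}\label{lem_resonant}
The operator $P-z(t)$ maps outgoing families to finite families. An outgoing family $Uv$ is resonant if and only if $Mv$ is holomorphic at $t_0$, and in that case the principal part of $v$ is supported on $\cL$. Finally,
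\[
\grst(\cG,\mu_0)=\{\Res F: F\text{ a resonant family}\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn_factorization}, $-2t(P-z(t))Uv=(I-tS^*)Mv$. Both $I-tS^*$ and its inverse on $C_c(\cV)$ preserve finite families and their holomorphy, and $M=M_\cL\oplus I$. This proves the first two assertions. Together with \eqref{eqn_pointwise}, it also shows that the resonant families are exactly the $R_\cG f$ with $f$ a holomorphic finite family.

Now take $\zeta=\mu-\mu_0$, and expand $R_\cG=\sum_jR_j\zeta^j$ and $f=\sum_{j\geq0}f_j\zeta^j$. Then $\Res(R_\cG f)$ is the finite sum $\sum_{j\geq1}R_{-j}f_{j-1}$, in which the $f_{j-1}\in C_c(\cV)$ can be chosen freely. Each $R_{-j}$ is bounded and of finite rank on a weighted space in which $C_c(\cV)$ is dense, so $R_{-j}C_c(\cV)$ is its whole image.
\end{proof}

\subsection{Resonant states: \texorpdfstring{$\mu_0\neq\pm1$}{unramified points}}

\begin{proof}[Proof of Theorem \ref{thm_states}(1)]
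Since $z'(t_0)\neq0$, we may use the coordinate $\zeta=z(t)-z_0$. Put $Q=P-z_0$, and let $F=\sum_jF_j\zeta^{-j}$ be an outgoing family. The coefficient of $\zeta^{-j}$ in the finite family $(P-z(t))F=(Q-\zeta)F$ is
\begin{equation}\label{eqn_chain}
QF_j-F_{j+1}\in C_c(\cV).
\end{equation}
So $F$ is resonant if and only if $F_j=Q^{j-1}F_1$ for all $j\geq1$. In that case a power of $Q$ annihilates $F_1=\Res F$, because $F_j=0$ for large $j$, and $F_1$ is purely outgoing by Lemma \ref{lem_outgoing}.

Conversely, let $u$ be purely outgoing with $Q^Ju=0$. Choose an outgoing family $F$ with $F_1=u$. By \eqref{eqn_chain} and induction, $F_j-Q^{j-1}u$ is finitely supported for every $j\geq1$, and it vanishes for large $j$. Subtracting the finite family $\sum_{j\geq1}(F_j-Q^{j-1}u)\zeta^{-j}$ from $F$ gives a resonant family with residue $u$. Lemma \ref{lem_resonant} completes the proof.
\end{proof}

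\subsection{Resonant states: \texorpdfstring{$\mu_0=\pm1$}{ramification points}}

As in \cite[Section 6.3]{APW26}, which follows \cite[Lemma 8.8]{Bor16}, we use self-adjointness to see that the pole is at most double, with a square-summable leading coefficient that must vanish on the ends.

\begin{proof}[Proof of Theorem \ref{thm_states}(2)]
Let $F=Uv$ be a resonant family and put $f=(P-z(t))F$. Since $t_0=\pm1$, we have $z(t)-z_0=(t-t_0)^2/(2t)$. Along the path $t=t_0(1-\varepsilon e^{i\pi/4})$ with $\varepsilon\downarrow0$, this gives $|\operatorname{Im}z(t)|\sim\varepsilon^2/2$. On this path $|t|<1$, so $F(t)\in\ell^2(\cV)$ by Lemma \ref{lem_shift}. As $P$ is self-adjoint,
\[
\|F(t)\|\leq\frac{\|f(t)\|}{|\operatorname{Im}z(t)|}=O(\varepsilon^{-2}).
\]
Hence $F$ and $v=(I-tS)F$ have poles of order at most two. By Lemma \ref{lem_resonant}, the principal part of $v$ is $v_2(t-t_0)^{-2}+v_1(t-t_0)^{-1}$ with $v_1,v_2\in C(\cL)$.

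By Fatou's lemma, the pointwise limit $U(t_0)v_2$ of $(t-t_0)^2F(t)$ lies in $\ell^2(\cV)$. Its part at height $n\geq1$ is $t_0^nS^nv_2$, whose norm $\|Sv_2\|$ does not depend on $n$. So $Sv_2=0$, and $U(t)v_2=v_2$ for all $t$. It follows that $\Res F=U(t_0)v_1$, which is of constant type. Moreover $(P-z_0)F=f+(z(t)-z_0)F$ is holomorphic, so $(P-z_0)\Res F=0$.

Conversely, let $u=U(t_0)w$ with $w\in C_c(\cV)$ and $(P-z_0)u=0$. The outgoing family $F=U(t)w/(t-t_0)$ has residue $u$. It is resonant, because $(P-z(t))F$ has at most a simple pole, with residue $(P-z_0)u=0$.
\end{proof}

\section{Multiplicities and examples}\label{sec_mult}

\subsection{The number of resonances}

Let $X$ be the vector space of finite sums $v=\sum_{j\geq1}v_j(t-t_0)^{-j}$, with $v_j\in C(\cL)$, for which $M_\cL v$ is holomorphic at $t_0$. By Lemma \ref{lem_resonant}, the linear map
\begin{equation}\label{eqn_onto}
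X\to\grst(\cG,\mu_0),\qquad v\mapsto\Res(Uv),
\end{equation}
is surjective.

\begin{proof}[Proof of Theorem \ref{thm_count}]
Let $\mathcal O$ be the principal ideal domain of holomorphic germs at $t_0$. The Smith normal form gives matrices $E_1,E_2$, invertible over $\mathcal O$, such that $E_1M_\cL E_2$ is diagonal with entries $(t-t_0)^{k_i}$, $k_i\geq0$. Since $X\cong M_\cL^{-1}\mathcal O^{\cL}/\mathcal O^{\cL}$, we obtain
\[
\mult(\mu_0)\leq\dim X=\sum_ik_i=\ord_{t_0}\det M_\cL .
\]
The polynomial $\det M_\cL$ is nonzero and has degree at most $2|\cL|$. Summing over $\mu_0$ proves the theorem.
\end{proof}

The multiplicities can in fact be read off exactly.

\begin{proposition}\label{prop_exact}
We have
\[
\mult(\mu_0)=\begin{cases}\ord_{t_0}\det M_\cL&\mu_0\neq\pm1,\\ \dim\ker M_\cL(t_0)&\mu_0=\pm1.\end{cases}
\]
In particular, $\mu_0$ is a resonance if and only if $\det M_\cL(\mu_0^{-1})=0$.
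\end{proposition}

\begin{proof}
If $\mu_0=\pm1$, then Theorem \ref{thm_states}(2), Lemma \ref{lem_outgoing} and \eqref{eqn_factorization} give $\grst(\cG,\mu_0)=U(t_0)\ker M_\cL(t_0)$, and $U(t_0)$ is injective.

If $\mu_0\neq\pm1$, we must show that \eqref{eqn_onto} is injective. Let $v$ be in its kernel. The part of $\Res(Uv)$ at height $n$ is $S^n\Res(t^nv)$. So $\Res v=0$ and, by Lemma \ref{lem_shift}, $\Res(t^nSv)=0$ for all $n\geq1$. The latter says that $tSv$ is holomorphic at $t_0\neq0$, which forces $Sv=0$. Then $M_\cL v=t(2z(t)-B)v$ by \eqref{eqn_M}. The matrix $B$ is self-adjoint on $C(\cL)$ and $z'(t_0)\neq0$, so $(2z(t)-B)^{-1}$ has at most a simple pole at $t_0$. The same is then true of $v$, and $\Res v=0$ gives $v=0$.
\end{proof}

\subsection{Comparison with the resonance matrix}

For $y\in\cL$, let $c_y$ and $f_y$ be the sums of $\beta(x)$ over the roots $x$ of the cusps and of the orbifold funnels, respectively, attached at $y$. Then $m(y)=c_y+f_y/q$. Writing $A_\cL$ for the adjacency matrix of the core, we get
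\[
-\frac\mu2M_\cL(\mu^{-1})=\frac1{2\sqrt q}\Big(A_\cL+\operatorname{diag}\Big(c_y\frac{\sqrt q}{\mu}+f_y\frac1{\sqrt q\,\mu}\Big)\Big)-z(\mu)I .
\]
This is the matrix $H(\mu)$ of \cite[Section 7.1]{APW26}, where the zeros of its determinant were identified with the resonances.

\subsection{Cores with one vertex}

If $\cL=\{o\}$ and there are no loops, then $M_\cL(t)=1-(m(o)-1)t^2$. The resonances are therefore the nonzero solutions of $\mu^2=m(o)-1$. The three cases below agree with the computations in \cite[Section 7]{APW26}, and each attains the bound in Theorem \ref{thm_count}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
&c_o&f_o&m(o)&\text{resonances}\\\hline
\text{regular tree}&0&q+1&1+q^{-1}&\pm q^{-1/2}\\
\text{parabolic cylinder}&1&q&2&\pm1\\
\text{modular curve}&q+1&0&q+1&\pm q^{1/2}
\end{array}
\]

\end{document}
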